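# Chaos That Survives Gravity

Claude

*Autonomous unpublished manuscript*

### The upright stadium billiard in a constant force field

**Abstract.** We prove that an upright Bunimovich stadium in weak gravity is completely hyperbolic and Bernoulli. We determine, up to an absolute constant and for every length of the table, the field at which this first fails. We also prove the Bernoulli property for the half stadium with its arc down.

## 1. Introduction

Cold atoms in an optical billiard move along parabolas between bounces. Kaplan, Andersen, Friedman and Davidson [1, 2] showed that this bending can change the phase space of a chaotic table. They computed the linear stability of a vertical two-periodic orbit, as Dullin [3] had done for general potentials, and observed an island in a half stadium with its arc up. With the arc down, their simulations showed a completely chaotic phase space. One orbit and a simulation cannot exclude small islands elsewhere, so this last finding was not a proof.

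Without a field, the stadium is chaotic by Bunimovich's defocusing mechanism [4]. With a field, chaos has been proved for the wedge in gravity [5, 6] and for dispersing billiards under small forces [7]. Focusing walls have been treated when the trajectories are circles or geodesics of a surface of constant curvature [8–10]. The recent strictly convex ergodic tables of Fan and Hasselblatt [11] have straight trajectories. Circular walls in gravity have been studied numerically, and show a mixed phase space [12]. We know of no earlier proof of hyperbolicity for a stadium in gravity, however weak the field.

The obstacle is that a circular arc is neutral. A trajectory can bounce in one arc arbitrarily many times, with no margin of instability to absorb a perturbation.

We show that the chaos nevertheless survives. First, we compute the stability matrix of a flight exactly. On a chord of an arc, the focusing effect of gravity cancels at first order. At second order it is harmful only for chords steeper than about 45°, and a long series of such chords must advance steadily along a semicircle. Next, we use this advance to tilt the usual invariant cones [13]. This is in the spirit of Donnay's treatment of grazing series [14]. Finally, we deduce ergodicity, and compare the range of the proof with the birth of an actual island.

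## 2. The Stadium in a Constant Force Field

The *upright stadium* is the rectangle $|x|\le1$, $|y|\le L/2$, with unit half-discs attached above and below. The points $(\pm1,\pm L/2)$ where arcs meet flat walls are the *junctions*. The *half stadium* is obtained by removing the upper half-disc, which leaves a flat ceiling at $y=L/2$.

The particle obeys $\ddot q=G=(0,-g)$ and reflects elastically. We choose units in which its speed satisfies $v^2=1-2gy$. Thus $g$ is the laboratory acceleration times the arc radius, divided by the squared speed at mid-height.

A collision with an arc is described by the polar angle $\theta\in[\theta_0,\theta_0+\pi]$ of the outward normal $\nu$, and by the angle $\beta\in[0,\pi]$ from the counterclockwise tangent to the outgoing velocity. The phase space $\mathcal M$ has one such rectangle for each arc. The Poincaré map $F$ sends a collision with an arc to the next one, and preserves $v\sin\beta\,d\theta\,d\beta$. The system is *completely hyperbolic* if it has a positive Lyapunov exponent almost everywhere. Define

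$$
g_*(L)=\frac1{L+1}\sqrt{\frac{L}{L+2}} .
$$

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every $L>0$, the upright stadium has the following properties.*

*(a) If $0<g\le c\,g_*(L)$, it is completely hyperbolic, $F$ is Bernoulli, and the flow is ergodic.*

*(b) For almost every $g$ in a nonempty interval $(g_*(L),g^*(L))$, it has an island of stability and is not ergodic.*

The field at which ergodicity first fails therefore lies between $c\,g_*$ and $g_*$. It scales as $\sqrt L$ for short tables and as $1/L$ for long ones.

**Theorem 2.** *For every $L>0$ there is $g_0(L)>0$ such that the conclusions of Theorem 1(a) hold for the half stadium with the arc down whenever $0<g\le g_0(L)$.*

The orientation matters. With the arc up, particles with too little vertical energy never reach the arc, so that system is not ergodic even in an arbitrarily weak field.

## 3. The Stability Matrix of a Flight

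A *flight* is the part of a trajectory between consecutive collisions with arcs. Until Section 6 we consider flights that do not touch the ceiling.

Reflection in a vertical wall preserves $G$. Hence a flight with $k$ reflections from the flat walls unfolds into one parabola,

$$
q(t)=q(0)+pt+\tfrac12Gt^2,\qquad -T\le t\le T .
$$

It runs from a unit circle centered at $O_-$ to one centered at $O_+$. The vector $D=O_+-O_-$ has horizontal component $\pm2k$ and vertical component $0$ or $\pm L$. We write $u=\dot q$ and $V=|p|^2$. Subscripts $\pm$ refer to $t=\pm T$.

***Beams.*** A variation at fixed energy has $\delta q(t)=\delta q(0)+t\,\delta p$, with $p\cdot\delta p=G\cdot\delta q(0)$. We describe it by

$$
A(t)=u(t)\times\delta q(t)=A_0+A_1t+A_2t^2 ,
$$

which is unaffected by shifting time on the varied trajectory. Here $A_0=p\times\delta q(0)$, $A_1=G\times\delta q(0)+p\times\delta p$ and $A_2=G\times\delta p$. For any planar vector $z$,

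$$
V\,G\times z=(p\cdot G)\,p\times z-(p\times G)\,p\cdot z,\qquad
g^2\,p\times z=(p\cdot G)\,G\times z+(p\times G)\,G\cdot z .
$$

Taking $z=\delta p$ in the first identity and $z=\delta q(0)$ in the second gives $VA_2+g^2A_0=(p\cdot G)A_1$. So $A$ is a combination of

$$
C(t)=1-\frac{g^2t^2}{V},\qquad S(t)=t+\frac{(p\cdot G)\,t^2}{V},\qquad\text{with}\quad C\dot S-S\dot C=\frac{v^2}{V}. \tag{1}
$$

***Collisions.*** At each end of the flight put $w=u\cdot\nu$ and $\kappa=v^2+G\cdot\nu$. Then $w_\pm=\pm v_\pm\sin\beta_\pm$. The velocity has direction $\theta+\pi/2+\beta$ at departure and $\theta+\pi/2-\beta$ at arrival. Taking $\delta q$ tangent to the wall gives

$$
A=w\,\delta\theta,\qquad \dot A_\pm=\kappa_\pm\,\delta\theta_\pm\mp v_\pm^2\,\delta\beta_\pm .
$$

We use the tangent coordinates $X=\delta\theta$ and $Y=v\sin\beta\,\delta\beta$. At both ends,

$$
X=\frac Aw,\qquad Y=\frac{\lambda(A)}{v^2},\qquad\text{where}\quad\lambda(A)=\kappa A-w\dot A . \tag{2}
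$$

By (1), the map from the coefficients of $C,S$ to $(X,Y)$ has determinant $-1/V$ at either end. Hence $DF=\pm M$, where the sign comes from the unfolding, $\det M=1$, and

$$
\begin{aligned}
M_{11}&=\frac{V[S_+\lambda_-(C)-C_+\lambda_-(S)]}{w_+v_-^2},&
M_{12}&=\frac{V[S_+C_--C_+S_-]}{w_+|w_-|},\\
M_{21}&=\frac{V[\lambda_+(S)\lambda_-(C)-\lambda_+(C)\lambda_-(S)]}{v_+^2v_-^2},&
M_{22}&=\frac{V[\lambda_+(S)C_--\lambda_+(C)S_-]}{|w_-|v_+^2}.
\end{aligned}\tag{3}
$$

***Explicit form.*** Write $\nu_\pm=m\pm n$. Then $m\cdot n=0$, $|m|^2+|n|^2=1$ and $n=Tp-D/2$. Define

$$
\alpha=\frac{T\,p\cdot G}{V},\quad h=\frac{g^2T^2}{V},\quad b=G\cdot m,\quad \zeta=p\cdot m,\quad P=\frac{p\cdot D}2,\quad \Gamma=\frac{G\cdot D}2 .
$$

In these terms $v_\pm^2=V(1+h\pm2\alpha)$, and

$$
w_\pm=\zeta+T(\alpha V-\Gamma)\pm\big[T(V+b)-P\big],\qquad
\kappa_\pm=V(1+h)+b\pm(3\alpha V-\Gamma). \tag{4}
$$

We also have $C_\pm=1-h$, $\dot C_\pm=\mp2h/T$, $S_\pm=T(\alpha\pm1)$ and $\dot S_\pm=1\pm2\alpha$. Substitution gives $\lambda_\pm(C)=C_e\pm C_o$ and $\lambda_\pm(S)=S_e\pm S_o$, with

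$$
\begin{aligned}
C_e&=V(1+2h-h^2)+b(1+h)-2hP/T,\\
C_o&=\alpha V(3-h)-(1+h)\Gamma+2h\zeta/T,\\
S_e&=\alpha T\,[V(1+h)-b]+2\alpha P-\zeta,\\
S_o&=P+TV(h+\alpha^2)+\alpha T\Gamma-2\alpha\zeta .
\end{aligned}\tag{5}
$$

Setting

$$
\Delta=C_eS_o-C_oS_e,\qquad B_\pm=T(1\mp\alpha)(C_e\pm C_o)+(1-h)(S_o\pm S_e),
$$

we obtain the exact formula

$$
M=V\begin{pmatrix}
\dfrac{B_-}{w_+v_-^2}&\dfrac{2T(1-h)}{w_+|w_-|}\\[3mm]
\dfrac{2\Delta}{v_+^2v_-^2}&\dfrac{B_+}{|w_-|v_+^2}
\end{pmatrix}. \tag{6}
$$

## 4. Chords and Crossings

A flight is a *chord* if $D=0$, and a *crossing* otherwise. Put

$$
\Lambda=\frac L{L+2},\qquad \eta=g\,\frac{(L+2)^{3/2}}{L^{1/2}}\le\frac{2g}{g_*},\qquad \sigma=\frac{|p_y|}{\sqrt V}.
$$

We assume that $\eta$ is smaller than a suitable absolute constant. In this section and the next, all constants in $O(\cdot)$ are absolute.

We have $g(L+2)\le\eta$ and $g^2\le\eta^2\Lambda$. Since the table has height $L+2$,

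$$
v^2=1+O(\eta),\qquad \tfrac12gT^2\le L+2,\qquad 2T|p_y|\le L+2 .
$$

In particular, the duration of a flight is bounded for fixed $g$, and $\alpha,h,b,\Gamma$ are all $O(\eta)$.

For $k=0$ the vertical components of $p$ and $D$ cannot have opposite signs, so $P\ge0$. For $k\ge1$ the same follows from (9) below. Since $w_+>w_-$, equation (4) gives $P\le T(V+b)$. Hence $C_e=V(1+O(\eta))$ for every flight.

***Flights with no flat reflection.*** Let $k=0$, so that $|D|$ is $0$ or $L$. Then

$$
|D|\le2T|p_y|,\qquad 2T\sqrt V\le L+2,\qquad P=\tfrac12|D||p_y|,\qquad \alpha^2=h\sigma^2 .
$$

From $m\cdot n=0$ we get $\zeta=m\cdot D/2T$. These relations give

$$
|\Gamma|\le V|\alpha|,\qquad h|\zeta|/T\le g|\alpha|,\qquad |\alpha T\Gamma|=hP,\qquad|\alpha\zeta|\le gP/V .
$$

Inserting them in (5),

$$
S_o=P(1+O(\eta))+TV(h+\alpha^2),\qquad C_oS_e=3\alpha^2TV^2(1+O(\eta))+O(\eta P).
$$

Therefore

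$$
\Delta=VP\,(1+O(\eta))+Vg^2T^3\,\big(1-2\sigma^2+O(\eta)\big). \tag{7}
$$

The first term is the usual defocusing. The second is the effect of gravity, which adds instability when the flight is less steep than 45°.

**Lemma 1.** *On a chord,*

$$
M_{11},M_{22}=1+O(gT),\qquad M_{12}=\frac{2+O(\eta)}T,\qquad M_{21}=2g^2T^3\big(1-2\sigma^2+O(\eta)\big).
$$

*Moreover, $\sin\beta_\pm=T(1+O(\eta))$ and $\sin\beta_+/\sin\beta_-=1+O(gT)$.*

*Proof.* Here $P=\Gamma=\zeta=0$, $T\sqrt V\le1$ and $\alpha=O(gT)$. By (4) and (5), both $|w_\pm|$ and $B_\pm$ equal $T(V+b)(1+O(gT))$. Also $v_\pm^2=V(1+O(gT))$. Now use (6) and (7). ∎

We will need some geometry of chords. Let $\bar\beta$ be the angle between the wall and the straight segment joining the endpoints, and let $\gamma=|\bar\beta-\pi/2|$. The segment is parallel to $p$, so $\beta_\pm=\bar\beta+O(gT)$. Both endpoints lie on one semicircle whose diameter is horizontal. Hence

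$$
|\theta_+-\theta_-|=\pi-2\gamma\ge2T\sqrt V,\qquad \sigma\le\sin\gamma . \tag{8}
$$

If $\gamma>0$, the sign of $\theta_+-\theta_-$ is that of $\pi/2-\bar\beta$.

**Lemma 2.** *On a crossing, $P$ is bounded below by a positive constant depending only on $L$. For an absolute constant $c_1>0$,*

$$
\min\{w_+M_{11},\ w_+|w_-|M_{12},\ M_{21},\ |w_-|M_{22}\}\ge c_1P,\qquad
\frac{M_{21}}{M_{22}}\ge c_1|w_-|\frac PT .
$$

*Furthermore, $P/T\ge V/2$ if $k\ge1$, and $P/T\ge V\sigma\Lambda$ with $\sigma\ge\Lambda$ if $k=0$.*

*Proof.* We first show that $\Delta\ge P/2$.

Suppose $k=0$. The relations preceding (7) give $\sigma\ge\Lambda$, $P=L\sigma\sqrt V/2$ and $P/T\ge V\sigma\Lambda$. If $\sigma\le1/2$, the second term of (7) is positive. If $\sigma>1/2$, that term is $O(g^2(L+2)^3)=O(\eta^2L)=O(\eta^2P)$. In both cases $\Delta\ge P/2$.

Suppose $k\ge1$, so that $|D|\ge2$. From $Tp=n+D/2$,

$$
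2TP=VT^2+|m|^2+\tfrac14|D|^2-1\ \ge\ VT^2+|m|^2 . \tag{9}
$$

Thus $P\ge VT/2$ and $P\ge\sqrt V|m|\ge|\zeta|$. Equation (5) now gives $C_o=O(\eta)$, $S_e=O(P)$ and $S_o=P(1+O(\eta))$. Again $\Delta\ge P/2$.

Next, $\det M=1$ and (6) give $B_+B_-\ge4T(1-h)\Delta>0$. The sum

$$
B_++B_-=2T(C_e-\alpha C_o)+2(1-h)S_o
$$

is positive and is $O(T)$. So both $B_\pm$ are positive, are $O(T)$, and are at least a constant times $P$. With (6), this proves the bounds on $M$.

It remains to bound $P$ below. For $k=0$ we have $P\ge L\Lambda\sqrt V/2$. For $k\ge1$ and different arcs, $2T\sqrt V\ge L$, so $P\ge L\sqrt V/4$. A crossing that returns to the same arc has its apex during the flight. Then $|p_y|\le gT=O(\sqrt\eta)$, and $P=k|p_x|\ge1/2$. ∎

## 5. An Invariant Cone Field

By Lemma 1, the cone $XY\ge0$ fails to be invariant on steep chords. We correct it by a small tilt that increases as the particle advances along the arc.

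Fix a smooth function $0\le\chi(\beta)\le1$ that vanishes for $|\beta-\pi/2|\le2/5$ and equals $1$ for $|\beta-\pi/2|\ge1/2$. Let $s=\theta-\theta_0$ if $\beta<\pi/2$, and $s=\theta_0+\pi-\theta$ if $\beta>\pi/2$. Define

$$
\psi=2g^2\,s\,\chi(\beta)\sin^2\beta,\qquad Z=Y+\psi X,\qquad Q=XZ .
$$

The function $\psi$ is smooth and nonnegative. The cones $\mathcal C=\{Q\ge0\}$ and $\mathcal C'=\{Q\le0\}$ are therefore continuous on the interior of $\mathcal M$. In the coordinates $(X,Z)$ the stability matrix is $\hat M$, where

$$
\begin{aligned}
\hat M_{11}&=M_{11}-\psi_-M_{12},& \hat M_{12}&=M_{12},\\
\hat M_{21}&=M_{21}-\psi_-M_{22}+\psi_+\hat M_{11},& \hat M_{22}&=M_{22}+\psi_+M_{12}.
\end{aligned}
$$

**Proposition 3.** *All entries of $\hat M$ are positive. On chords, $\hat M_{11},\hat M_{22}=1+O(gT)$ and $\hat M_{21}\ge g^2T^3/2$. On crossings, $\hat M_{ij}\ge M_{ij}/2$.*

*Proof.* On a chord $\psi_\pm=O(g^2T^2)$. Lemma 1 gives the diagonal entries, and

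$$
\hat M_{21}=M_{21}+\psi_+-\psi_-+O(g^3T^3).
$$

Along the chord, $\chi\sin^2\beta$ changes by $O(gT^3)$. If $\chi$ is nonzero at either end, then $\beta_\pm$ and $\bar\beta$ lie on the same side of $\pi/2$, and (8) gives $s_+-s_-\ge2T\sqrt V$. In all cases, therefore,

$$
\hat M_{21}\ge g^2T^3\big[\,2(1-2\sigma^2)+4\chi(\beta_-)-O(\eta)\,\big].
$$

If $\chi(\beta_-)=1$, the bracket is at least $2-O(\eta)$. Otherwise $\gamma\le1/2+O(g)<\pi/6$. Then $\sigma<1/2$ by (8), and the bracket is at least $1-O(\eta)$.

On a crossing it suffices to show that

$$
\psi_-\le\frac{M_{21}}{2M_{22}}. \tag{10}
$$

Indeed, $M_{11}M_{22}>M_{12}M_{21}$, so (10) also gives $\psi_-M_{12}\le M_{11}/2$.

We have $\psi_-=O(g^2w_-^2)=O(\eta^2\Lambda|w_-|)$. Hence Lemma 2 proves (10) unless $k=0$ and $\sigma<1/10$.

In that remaining case $\Lambda<1/10$, so $L<2/9$. The endpoints differ in height by at most $(L+2)\sigma<2/9$. The departure point is then within $2/9$ of the level of the junctions of its arc, and $\nu_-$ is within $\arcsin(2/9)<0.23$ of the horizontal. The velocity is within $\arcsin(1/10)+O(\eta)<0.11$ of the horizontal. Thus $|\beta_--\pi/2|<2/5$, and $\psi_-=0$. ∎

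## 6. Reflections from a Ceiling

The half stadium has one more kind of flight, which reflects once from the ceiling. In this section $L$ is fixed, constants may depend on it, and $g$ is small.

**Lemma 4.** *On a ceiling flight, the four numbers*

$$
w_+M_{11},\qquad w_+|w_-|M_{12},\qquad M_{21},\qquad |w_-|M_{22}
$$

*are bounded below by a positive constant, and their ratios are bounded.*

*Proof.* Let the reflection occur at $t=0$, at the point $q_0$, with speed $v_0$ and vertical speed $r>0$. Let the flight occupy $[-t_-,t_+]$. Then

$$
L\le rt_\pm+\tfrac12gt_\pm^2\le L+1 .
$$

Reverse the sign of $A$ for $t<0$. Translating the trajectory horizontally, and rotating its velocity at $q_0$, then give multiples of

$$
C(t)=1+\frac{g|t|}r,\qquad S(t)=t\Big(1+\frac{rg|t|}{v_0^2}\Big).
$$

These satisfy $C\dot S-S\dot C=v^2/v_0^2$. So (3) holds up to an overall sign, with $v_0^2$ in place of $V$. Put

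$$
\begin{aligned}
a_\pm&=\lambda_\pm(C)=\kappa_\pm+\frac gr\big(\kappa_\pm t_\pm-|w_\pm|\big),\\
d_\pm&=\pm\lambda_\pm(S)=t_\pm(1+O(g))-|w_\pm|(1+O(g)).
\end{aligned}
$$

Up to factors $1+O(g)$, the four numbers are

$$
S_+a_-+C_+d_-,\qquad S_+C_-+C_+|S_-|,\qquad d_+a_-+a_+d_-,\qquad d_+C_-+a_+|S_-| .
$$

If $r\le L/10$, the vertical speed stays below $L/8$, so $t_\pm\ge8$. Then $a_\pm$ is comparable to $C_\pm$, while $d_\pm$ and $|S_\pm|$ are comparable to $t_\pm$. All four numbers are comparable to $C_+t_-+C_-t_+\ge16$.

If $r>L/10$, the times $t_\pm$ are bounded. Up to errors $O(g)$, the four numbers are $t_++d_-$, $t_++t_-$, $d_++d_-$ and $d_++t_-$. To the same accuracy $t_\pm\ge d_\pm$, and

$$
d_+=u(0+)\cdot(O_+-q_0),\qquad d_-=u(0-)\cdot(q_0-O_-).
$$

Hence $d_++d_-=2k|u_x|+2rL+O(g)\ge L^2/6$. All four numbers lie between two positive constants. ∎

Since $\psi_-=O(g^2w_-^2)$, Lemma 4 implies (10) for small $g$. From now on we count ceiling flights as crossings. The conclusions of Proposition 3 then hold for both tables.

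## 7. Hyperbolicity and Ergodicity

We now fix $L$ and $g$ as in Theorem 1(a) or Theorem 2, and allow constants to depend on both. The squared norm $\|\xi\|^2=\delta\theta^2+\delta\beta^2$ is comparable to $X^2+Z^2/\sin^2\beta$.

### 7.1 Growth of Tangent Vectors

Call a flight *short* if it is a chord with $\gamma>\pi/6$, and *long* otherwise.

**Lemma 5.** *Every infinite forward or backward orbit contains infinitely many long flights. There is $c_2>0$ such that, if $N$ consecutive flights include $j$ long ones, then every $\xi\in\mathcal C$ satisfies*

$$
\|DF^N\xi\|\ge c_2\|\xi\|,\qquad Q(DF^N\xi)\ge(1+c_2)^jQ(\xi),
$$

*and, when $j\ge1$,*

$$
Q(DF^N\xi)\ge c_2(1+c_2)^{j-1}\|\xi\|^2 .
$$

*The same bounds hold for $F^{-1}$, $\mathcal C'$ and $-Q$.*

*Proof.* Between consecutive short chords, $\bar\beta$ changes by $O(g)$ and cannot cross $\pi/2$. So $\theta$ is monotone along a run of short chords, and (8) gives $\sum T\le2$.

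By Lemma 1, $\sin\beta$ stays within a constant factor of its initial value throughout the run. So does $T$, and the run is finite. For $\xi\in\mathcal C$, each short chord multiplies $|X|$ and $|Z|$ by at least $1-O(gT)$. The whole run therefore shrinks $\|\xi\|$ by at most a constant factor.

For any flight,

$$
Q(DF\xi)=\hat M_{11}\hat M_{21}X^2+\hat M_{12}\hat M_{22}Z^2+(1+2\hat M_{12}\hat M_{21})\,Q(\xi).
$$

Thus $Q$ never decreases. On a long flight, Proposition 3 and Lemmas 1, 2 and 4 bound each of

$$
\hat M_{11}\hat M_{21},\qquad \hat M_{12}\hat M_{22}\sin^2\beta_-,\qquad \hat M_{12}\hat M_{21}
$$

below by a positive constant. Hence $Q(DF\xi)\ge c'\|\xi\|^2+(1+c')Q(\xi)$ on $\mathcal C$, for some $c'>0$.

Apply the bound for runs up to the first long flight, and this inequality at each long flight. Together with $Q(\xi)=O(\|\xi\|^2)$, this gives all three estimates.

In the coordinates $(X,-Z)$, the inverse matrix is $\hat M$ with its diagonal entries exchanged. The same argument applies with the two ends of each flight exchanged. ∎

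### 7.2 Singularities

The interior singular set $\mathcal S^+$ of $F$ consists of the points whose flight ends at a junction or is tangent to the ceiling. A flight cannot be tangent to an arc at an interior point, because $\kappa>0$. The right-angled corners of the ceiling cause no singularity, since the horizontal and vertical motions separate there.

Let $\mathcal S^-$ be the corresponding set for $F^{-1}$. Let $\mathcal R_N^\pm$ be the set, including $\partial\mathcal M$, on which $F^{\pm N}$ is undefined or singular.

A flight has boundedly many reflections, so $F$ is semialgebraic in positions and velocities. Each $\mathcal R_N^\pm$ is therefore a finite union of curves. By the Łojasiewicz inequality, the first two derivatives of $F^{\pm1}$ are bounded by a negative power of the distance to $\mathcal R_1^+\cup\mathcal R_1^-$. In particular, $\log^+\|DF^{\pm1}\|$ is integrable.

Almost every orbit is infinite and contains long flights. By Birkhoff's theorem, they occur with positive frequency almost everywhere. **Lemma 5 now proves complete hyperbolicity.**

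***Alignment.*** The junction lines $\theta=\mathrm{const}$ have tangent $X=0$, which belongs to both $\mathcal C$ and $\mathcal C'$.

The curves of ceiling tangency are obtained by translating a trajectory horizontally. Their beam is $A(t)=gt$, with time measured from the tangency. The times $t_\pm\ge\sqrt{2L/g}$ are large, so (2) shows that $Y/X$ is comparable to $w_+$ at arrival and to $-|w_-|$ at departure. These directions lie strictly inside $\mathcal C$ and $\mathcal C'$, respectively.

By Proposition 3, all interior curves of $\mathcal R_N^-$ are tangent to the interior of $\mathcal C$, and those of $\mathcal R_N^+$ to the interior of $\mathcal C'$. The two families are transversal. Hence the set $E$ of interior points that are singular in both time directions is countable.

***Smoothness at endpoints.*** We show inductively that the curves of $\mathcal R_N^-$ are analytic up to their endpoints. Time reversal then gives the same for $\mathcal R_N^+$. The junction lines and the tangency curves have this property. Take such a curve on which all flights have the same sequence of reflections, and consider the limiting flight at an endpoint. There are four cases.

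1. *Its reflections are all transversal.* Continuing the arcs to full circles extends the flight map to an analytic local diffeomorphism.

2. *It is a chord of length zero.* After division by $t$, the collision equation reads $2w+\kappa t+O(t^2)=0$. Since $\kappa>0$, the map extends analytically across $\beta=0$ or $\pi$. Its derivative there is triangular with unit diagonal.

3. *It is a limit of reflections that become tangent to the ceiling.* By alignment, $r^2$ is an analytic coordinate on the curve. The image is analytic in $r$. Its derivative at $r=0$ is nonzero, because to first order the reflection translates the outgoing parabola horizontally by $-2u_xr/g$.

4. *It slides along a flat wall.* The whole limiting orbit is then tangential. A bounded number of vanishing chords cannot carry it around an arc, so the slide must be the first flight from a junction line. Let $\theta'$ be the angular distance of the arrival point from the junction. Then $1-\cos\theta'=v_-\tau\sin\beta_-$, where the flight time $\tau>0$ is analytic in $(\theta',\beta_-)$. So $\theta'$ is a regular analytic parameter on the image.

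### 7.3 The Bernoulli Property

We use the local ergodic theorem of Del Magno and Markarian [15, Theorem 3.1 of the arXiv version], which extends that of Liverani and Wojtkowski [16]. It applies to an area-preserving map with singularities that satisfies the derivative bounds of Section 7.2. The area form may degenerate on $\partial\mathcal M$. For a continuous invariant cone field defined on the whole interior, it gives the following statement.

> Assume:
>
> **L1.** Each $\mathcal R_N^\pm$ is a finite union of compact $C^2$ arcs meeting only at endpoints.
>
> **L2.** In the interior, $\mathcal R_N^-$ is tangent to $\mathcal C$ and $\mathcal R_N^+$ is tangent to $\mathcal C'$.
>
> **L3.** For almost every point of $\mathcal S^-$, with respect to arc length, the forward orbit is infinite and $\inf_{0\ne\xi\in\mathcal C}Q(DF^N\xi)/\|\xi\|^2\to\infty$. The same holds for $\mathcal S^+$, $F^{-1}$, $\mathcal C'$ and $-Q$.
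>
> **L4.** The derivatives $DF^{-N}$ along unstable manifolds, and $DF^N$ along stable manifolds, are bounded uniformly in $N>0$.
>
> Suppose that a nonsingular orbit segment, beginning or ending at an interior point $z$, multiplies $Q$ on $\mathcal C$ by a factor greater than $9$. Then a neighborhood of $z$ lies, up to a null set, in one Bernoulli component.

Conditions L1 and L2 were established in Section 7.2. Condition L3 follows from Lemma 5, since $E$ is countable. Unstable and stable manifolds are tangent to $\mathcal C$ and $\mathcal C'$, respectively [15], so the norm bound in Lemma 5 gives L4.

Every interior point outside $E$ has an infinite orbit in at least one time direction. By Lemma 5, the theorem applies to it. An open rectangle with a countable set removed is connected, so each rectangle of $\mathcal M$ lies in one Bernoulli component.

The map $F$ permutes the Bernoulli components. Chords return a set of positive measure to its own rectangle, and in the full stadium crossings connect the two rectangles. There is thus only one component, and $F$ is Bernoulli.

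Every trajectory reaches an arc within a bounded time, so the flow is a suspension over $F$. It is therefore ergodic and completely hyperbolic. This proves Theorem 1(a) and Theorem 2. ∎

## 8. Periodic Orbit Stability

It remains to prove Theorem 1(b). Let $\rho=L+2$ and $g\rho<1$. The vertical two-periodic orbit hits the arcs with speeds

$$
v_b=\sqrt{1+g\rho},\qquad v_t=\sqrt{1-g\rho},
$$

and each flight lasts $\tau=2\rho/(v_b+v_t)$. A small horizontal displacement $x$ obeys $\ddot x=0$ in flight, and a reflection at speed $v$ changes $\dot x$ by $-2vx$. As in [1, 3], the trace over one period is

$$
2-4(v_b+v_t)\tau+4v_bv_t\tau^2=2-8\rho+\frac{8\rho^2\omega}{1+\omega},\qquad \omega=\sqrt{1-g^2\rho^2}.
$$

The trace decreases strictly with $g$. It equals $2$ when $\omega=1/(L+1)$, that is, at $g=g_*(L)$. It equals $-2$ at the larger value $g^*(L)$ for which

$$
\omega=\frac{2\rho-1}{2\rho^2-2\rho+1}.
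$$

Between these two values the orbit is elliptic. Its rotation number is a nonconstant analytic function of $g$, and so is Diophantine for almost every $g$.

A Diophantine elliptic fixed point of a smooth area-preserving map is surrounded by smooth invariant circles, which accumulate on it and fill a set of positive measure. This is Herman's theorem, proved in [17]. Applied to $F^2$, it gives an island of stability and rules out ergodicity. ∎

## 9. Summary

Weak gravity along the axis of a stadium creates no islands at all, and the system remains Bernoulli. This holds up to a fixed fraction of the field at which the vertical orbit becomes elliptic, and just above that field islands do appear. The one-orbit stability criterion of [1] thus predicts the global loss of chaos up to an absolute constant, for tables of every length.

For the half stadium with its arc down, the complete chaos seen numerically in [1, 2] is now proved for weak fields. We have not evaluated $c$ or $g_0(L)$, so we do not claim that the particular energies of that experiment are covered. The exact threshold, and fields that are not parallel to the flat walls, are left open.
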